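\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\wind}{wind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reeb components and circular orders]
{Reeb components and circular orders for free actions on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free action, Brouwer homeomorphism, translation domain,
Reeb component, circular order}
\subjclass[2020]{37E30, 20F60, 57S25}

\begin{abstract}
Suppose that a group $G$ acts freely on the plane by
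orientation-preserving homeomorphisms. We prove that if one element of $G$
has a Reeb component with a half-plane on either side, then the whole of
$G$ is circularly orderable. This applies, for instance, when some element
lies in a flow and is not conjugate to a translation. No smoothness is
assumed, and $G$ need not preserve a measure or a foliation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of orientation-preserving homeomorphisms of the plane
which acts \emph{freely}, so that only the identity has a fixed point. When
the action is proper, $G$ is the fundamental group of a surface. Without
properness there are many more possibilities: they include dense groups of
translations, the Klein bottle group \cite{LR11} and some finitely generated
perfect groups (Example~\ref{ex-lattice}). The situation is thus quite unlike
that on the line, where H\"older's theorem says that a group acting freely
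embeds in $\R$ (see \cite{Ghys}). In \cite[\S1]{LR11} Le Roux asked what,
apart from torsion, prevents a group from acting freely on the plane, and he
found two torsion-free groups with no such action. Our aim is to exhibit a
general obstruction. We show that a failure of properness of the usual kind,
in a single cyclic subgroup, forces all of $G$ to be circularly orderable.

A group is \emph{circularly orderable} if it carries a circular order which
is invariant under left multiplication. For a countable group this is the
same as having a faithful orientation-preserving action on the circle
\cite[\S2]{Cal}. Calegari proved that a group of orientation-preserving $C^1$
diffeomorphisms of the plane with a bounded orbit is circularly orderable
\cite{Cal}, and Mann obtained left orders from a bound on the size of orbits
\cite{Mann}. These results say nothing about free actions, whose orbits are
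unbounded. Some hypothesis is certainly needed: answering a question of Farb,
Calegari found a torsion-free group of orientation-preserving homeomorphisms
of the plane which is not circularly orderable \cite[\S4]{Cal}, and Hyde
showed that the group of homeomorphisms of the disc which fix the boundary is
not left orderable \cite{Hyde}.

A second source of orders is an invariant geometric structure. There is a
circle at infinity attached to a foliation of the plane \cite{Mather} and,
more generally, to a decomposition into unbounded closed connected sets
\cite{Frankel}. For left orders on groups which preserve a pair of
foliations, see \cite{CL}. In all of this work the structure is assumed to
be invariant under the whole group. It is natural to ask whether freeness
can take the place of that assumption:
\begin{quote}
\emph{Is every group which acts freely on the plane, preserving orientation,
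circularly orderable?}
\end{quote}

Each non-trivial element $h$ of such a group is a \emph{Brouwer
homeomorphism}, that is, it preserves orientation and has no fixed point. A
\emph{translation domain} for $h$ is an invariant, connected and simply
connected open set on which $h$ is conjugate to a translation of $\R^2$. By
Brouwer's theorem these sets cover the plane. In \cite{LR05} Le Roux studied
the least number $d_h(x,y)$ of translation domains whose union is connected
and contains the distinct points $x$ and $y$. He showed that if
$d_h(x,y)\geq 2$, then a generalised Reeb component lies between $x$ and $y$.
Its two edges are closed connected sets which may be far from locally
connected.

Our main theorem answers the question whenever one element has a Reeb
component lying between two half-planes. By a \emph{half-plane} we mean a
component of the complement of a properly embedded topological line.

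\begin{thm}\label{thm-main}
Suppose that a group $G$ acts freely on the plane by orientation-preserving
homeomorphisms. Assume that there are a non-trivial element $h\in G$ and two
half-planes $X$ and $Y$ such that no translation domain for $h$ meets both
$X$ and $Y$. Then $G$ is circularly orderable. If $G$ is countable, then it
acts faithfully on the circle by orientation-preserving homeomorphisms.
\end{thm}

The hypothesis is satisfied if $h$ moves two disjoint invariant lines in
opposite directions, if $h$ lies in a flow and is not conjugate to a
translation, or if $d_h(x,y)\geq 4$ for a single pair of points
(Corollary~\ref{cor-criteria}). Nothing is required of the other elements of
$G$ except that they have no fixed points. We do not answer the question in
full. What remains is the case in which every element is close to being a
translation, in the sense of Corollary~\ref{cor-obstruction}.

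The point of the proof is that freeness produces an invariant structure. A
Reeb component of $h$ has an incoming and an outgoing edge, and these behave
like the stable and unstable manifolds of a saddle at infinity. If each edge
were crossed by one of its own $G$-translates, then a translate of the
outgoing edge would cross the incoming edge, and some non-trivial element of
$G$ would have a bounded forward orbit. This is a topological form of the
classical arguments behind the inclination lemma and the Birkhoff--Smale
theorem, and most of our work goes into making it valid for wild edges. It
follows that the translates of one of the two edges do not cross one another.
The translates of the other edge may do so (Example~\ref{ex-crossed}).

We collect the results which we quote in \S\ref{sec-prelim}; the most
important are Le Roux's results on limit sets. In \S\ref{sec-limit} we
replace a Reeb component by a pair of closed sets which is better suited to
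our purpose. In \S\ref{sec-crossing} we prove a uniform stretching property
(Proposition~\ref{prop-stretch}) and deduce the statement about crossings,
and in \S\ref{sec-order} we obtain a circular order from a frontier which is
not crossed by its translates. Theorem~\ref{thm-main} and its corollaries are
proved in \S\ref{sec-main}, and \S\ref{sec-examples} contains two examples.
Two standard lemmas on orders are proved in Appendix~\ref{appendix}.

\section{Preliminaries}\label{sec-prelim}

We write $P=\R^2$ and regard $P\cup\{\infty\}$ as a sphere. All group actions
on $P$ are by orientation-preserving homeomorphisms. A \emph{continuum} is a
non-empty compact connected subset of $P$, and a \emph{domain} is a non-empty
connected open subset. A \emph{ray} or a \emph{line} is a closed subset
homeomorphic to $[0,\infty)$ or to $\R$, respectively, and a \emph{disc} is a
subset homeomorphic to the closed unit disc. A set \emph{straddles} $Z$ if it
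meets both $Z$ and $P\setminus Z$. Note that a connected set which straddles
a component of $P\setminus O$ also straddles $O$. A \emph{quadrilateral} is a
disc whose boundary is divided into four consecutive arcs, called the first
side, the top, the second side and the bottom.

Besides the Schoenflies theorem, we use the following facts from plane
topology (see \cite{Kur,New}).
\begin{enumerate}
\item[(P1)] If $O$ is connected and $Z$ is a component of $P\setminus O$,
then $P\setminus Z$ is connected. If $P$ is the union of two closed connected
sets, then their intersection is connected.
\item[(P2)] Let $C$ be a compact subset of a quadrilateral $Q$. Either $C$
contains a continuum which meets both sides, or there is a cross-cut of $Q$
from the bottom to the top which misses $C$ and both sides.
\item[(P3)] The winding number $\wind(\omega,z)$ of a cycle $\omega$ about
$z$ is constant on each connected set which misses $\omega$, and is zero on
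that set if the set is unbounded.
\end{enumerate}

Let $h$ be a Brouwer homeomorphism. A set $k$ is \emph{free} if
$hk\cap k=\emptyset$. A pair $(p,q)$ is \emph{singular} if, for all
neighbourhoods $U$ of $p$ and $U'$ of $q$, there are arbitrarily large $n>0$
such that $h^nU$ meets $U'$. No translation domain contains both members of a
singular pair. We need five results. The first two are Brouwer's (see
\cite{Gui}). For (B3) and (B4) see \cite[\S3.3 and Proposition~3.3]{LR11},
which extend \cite[\S5]{LR05}. The last is part of the existence theorem for
Reeb components stated in \cite[\S1.3]{LR05}.
\begin{enumerate}
\item[(B1)] For every $x\in P$ we have $h^nx\to\infty$ as $n\to\pm\infty$.
\item[(B2)] Every point lies on a \emph{Brouwer line}, that is, a line $\ell$
which separates $h^{-1}\ell$ from $h\ell$. Every Brouwer line is contained in
a translation domain.
\item[(B3)] Let $k$ be a free continuum. As $n\to+\infty$, the sets $h^nk$
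converge in the Hausdorff topology of the sphere to a connected set
$L^+(k)\cup\{\infty\}$, where $L^+(k)\subset P$ is closed, invariant and
disjoint from $k$. The component $V^+(k)$ of $P\setminus L^+(k)$ which
contains $k$ is invariant.
\item[(B4)] If $k$ and $k'$ are free continua and $k'$ meets both $V^+(k)$
and $L^+(k)$, then $h^nk$ meets $k'$ for all large $n$.
\item[(B5)] Suppose that $d_h(x,y)\geq 2$. Then there are disjoint closed
connected sets $F$ and $F'$ with the following properties: $F$ contains $x$
or separates $x$ from $F'\cup\{y\}$; $F'$ contains $y$ or separates $y$ from
$F\cup\{x\}$; and, after replacing $h$ by $h^{-1}$ if necessary, every pair
in $F\times F'$ is singular.
\end{enumerate}
We write $L^-(k)$ and $V^-(k)$ for the corresponding sets for $h^{-1}$. It
follows from (B3) that $V^+(k)$ is simply connected, that a compact subset of
$V^+(k)$ meets $h^nk$ for only finitely many $n\geq0$, and that $L^+(k)$ lies
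in the frontier of $V^+(k)$ and is therefore nowhere dense. If $k_1\subset k$
are free continua, then $V^+(k_1)\supset V^+(k)$.

We call a continuum \emph{small} if, for some Brouwer line $\ell$, it is
contained in the interior of a free disc which lies strictly between
$h^{-1}\ell$ and $h\ell$. This notion is the same for $h$ and for $h^{-1}$.
By (B2), every point has a neighbourhood in which all continua are small.
Every small continuum lies in the interior of a small disc.

\subsection*{The hypothesis on half-planes}
The sets $F$ and $F'$ in (B5) might fail to separate the plane, or might cut
off only bounded regions. The hypothesis of Theorem~\ref{thm-main} allows us
to avoid both possibilities.

\begin{lemma}\label{lem-reeb}
Suppose that $X$ and $Y$ are half-planes and that no translation domain for
$h$ meets both. Then, after replacing $h$ by $h^{-1}$ if necessary, there are
disjoint closed connected sets $F$ and $F'$ such that $F$ separates $X$ from
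$Y$, $F'$ separates $Y$ from $F$, and every pair in $F\times F'$ is singular.
\end{lemma}

\begin{proof}
Choose translation domains $O_1,\dots,O_d$ such that $O_1$ meets $X$, $O_d$
meets $Y$ and consecutive domains meet, with $d$ as small as possible. Then
$d\geq2$. The points which belong to a singular pair form a meagre set,
because they are covered by the sets $L^\pm(U)$ as $U$ runs through a
countable base of free discs. Choose $x\in X\cap O_1$ and $y\in Y\cap O_d$
outside this set. Then $d_h(x,y)=d$, and the sets $F$ and $F'$ given by (B5)
contain neither $x$ nor $y$. So $F$ separates $x$ from $F'\cup\{y\}$, and
$F'$ separates $y$ from $F\cup\{x\}$.

Some $O_j$ meets $F'$. We have $j\neq1$, since otherwise $O_1$ would meet $F$
as well as $F'$. If $X$ met $F$, then the open invariant set $O_j$ would meet
$X$, and the chain $O_j,\dots,O_d$ would contradict the choice of $d$. Thus
$X$ misses $F$. In the same way $Y$ misses $F'$. It follows that $F'$
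separates $Y$ from $F$. In particular $Y$ misses $F$, and so $F$ separates
$X$ from $Y$.
\end{proof}

\section{Limit sets and the two sides of a Reeb component}\label{sec-limit}

In this section $h$ is a Brouwer homeomorphism. We begin by extending (B4) to
continua which need not be free, and by making it uniform.

\begin{lemma}\label{lem-uniform}
Let $k$ be a small continuum and let $V=V^+(k)$.
\begin{enumerate}
\item There is a ray $\rho\subset V$ which misses $h^nk$ for every $n\geq0$.
\item Let $K\subset P$ and $E\subset V$ be compact. For all large $n$, the
set $h^nk$ meets every continuum in $K$ which meets both $E$ and
$P\setminus V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k$ lie between $h^{-1}\ell$ and $h\ell$, and let $H$ be the
half-plane bounded by $h^{-1}\ell$ which contains $\ell$. Then
$h\overline H\subset H$, and so $L^+(k)\subset h^2\overline H$. The
half-plane $P\setminus h^2\overline H$ contains $k$, and hence lies in $V$.
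Any ray in $h^{-1}\ell$ will do.

(2) We may assume that $V\neq P$ and, by enlarging $E$, that $E$ is a
continuum containing the initial point of $\rho$. By the Schoenflies theorem
there is a Jordan curve $J$ which surrounds $K$, $E$ and a point of $L^+(k)$,
and which meets $\rho$ in one point only, where it crosses $\rho$. Since
$L^+(k)\cup\{\infty\}$ is connected, $J$ meets $L^+(k)$. So the component
$\sigma$ of $J\cap V$ which meets $\rho$ is an open arc with its ends in
$L^+(k)$. We apply (B4) to short closed segments at the two ends of $\sigma$.
For all large $n$, the set $h^nk$ misses $E\cup\rho$ and contains points
$a_1,a_2\in\sigma$ on opposite sides of $\sigma\cap\rho$.

Fix such an $n$, and suppose that a continuum $\gamma\subset K$ meets $E$ and
misses $h^nk$. Since $h^nk$ is a connected subset of the open set
$V\setminus(\gamma\cup E\cup\rho)$, there is a path from $a_2$ to $a_1$ in
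that open set. Together with the part of $\sigma$ from $a_1$ to $a_2$, it
forms a loop $\omega$ in $V$ which misses $\gamma\cup E$ and crosses $\rho$
exactly once. Hence $\wind(\omega,\cdot)=\pm1$ on $\gamma\cup E$. Since $V$
is simply connected, it follows that $\gamma\subset V$.
\end{proof}

For a non-empty connected set $C$ we put
\[
O^\pm(C)=\bigcup\{V^\pm(U): U\text{ is a small disc whose interior meets }C\}.
\]
These are domains which contain $C$. The next lemma, whose idea is close to
that of Le Roux's construction of Reeb components, spreads information from
one point of $C$ to all the others.

\begin{lemma}\label{lem-spread}
Suppose that a continuum $\gamma$ straddles $O^+(C)$, and let $U$ be a small
disc whose interior meets $C$. Then $h^nU$ meets $\gamma$ for all large $n$.
\end{lemma}

\begin{proof}
Let $C_0$ be the set of those $q\in C$ which lie in the interior of a small
disc $U_q$ such that $\gamma$ meets $V^+(U_q)$. Then $C_0$ is non-empty and
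open in $C$. Let $q\in C_0$, and let $U_1\subset U_q$ be a disc with $q$ in
its interior. Since $V^+(U_q)\subset V^+(U_1)\subset O^+(C)$, the continuum
$\gamma$ straddles $V^+(U_1)$. By Lemma~\ref{lem-uniform}(2),
\begin{equation}\label{eq-spread}
h^nU_1\cap\gamma\neq\emptyset\quad\text{for all large }n.
\end{equation}
So $q$ lies in the closure of $\bigcup_n h^{-n}\gamma$. Conversely, suppose
that $q\in C$ lies in this closure, and let $U_q$ be a small disc with $q$ in
its interior. Then $\gamma$ meets some $h^nU_q\subset V^+(U_q)$, and so
$q\in C_0$. Thus $C_0$ is also closed in $C$. Hence $C_0=C$, and the result
follows from \eqref{eq-spread}.
\end{proof}

\begin{prop}\label{prop-pair}
Let $h$, $X$, $Y$, $F$ and $F'$ be as in the conclusion of
Lemma~\ref{lem-reeb}. There are disjoint closed connected sets $Z\supset X$
and $Z'\supset Y$, with connected complements and with connected frontiers
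$W$ and $W'$, such that
\begin{equation}\label{eq-pair}
\begin{split}
&Z\text{ is a component of }P\setminus O^-(W'),\text{ and}\\
&Z'\text{ is a component of }P\setminus O^+(W).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
If the interior of a small disc $U$ meets $F$, then $F'\subset L^+(U)$. So
the domain $O^+(F)$ contains $F$ and misses $F'$, and hence it misses $Y$.
Let $Z'$ be the component of $P\setminus O^+(F)$ which contains $Y$. By (P1),
both $P\setminus Z'$ and $W'=\partial Z'$ are connected.

Let $U'$ be a small disc whose interior meets $W'$. Then $U'$ straddles
$O^+(F)$, and Lemma~\ref{lem-spread} shows that $F\subset L^-(U')$. Thus $F$
misses $O^-(W')$ and lies in its closure. The connected set $Z'\cup O^-(W')$
contains $Y$ and misses $F$, so it misses the component $\Omega$ of
$P\setminus F$ which contains $X$. Let $Z$ be the component of
$P\setminus O^-(W')$ which contains the connected set $\Omega\cup F$. Again
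$P\setminus Z$ and $W=\partial Z$ are connected, and $F\subset W$. Since $Z$
is connected, misses $\partial Z'$ and contains $F\subset P\setminus Z'$, it
is disjoint from $Z'$.

Finally, let $U$ be a small disc whose interior meets $W$. Then $U$ straddles
$O^-(W')$, and Lemma~\ref{lem-spread}, applied to $h^{-1}$, gives
$W'\subset L^+(U)$. So the domain $O^+(W)$ misses $W'$. Since it contains
$W$, it misses $Z'$. But $O^+(W)\supset O^+(F)$, and therefore $Z'$ is a
component of $P\setminus O^+(W)$.
\end{proof}

We keep this notation until the end of \S\ref{sec-crossing}. The conclusion
of Proposition~\ref{prop-pair} is unchanged when $(h,X,Z)$ is exchanged with
$(h^{-1},Y,Z')$. So the next lemma also holds after this exchange.

\begin{lemma}\label{lem-onesided}
Let $\kappa$ be a small continuum which straddles $Z$. Let $K\subset P$ and
$E\subset P\setminus Z'$ be compact, and let $\KK$ be the set of continua in
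$K$ which meet both $E$ and $Z'$. Then
\begin{enumerate}
\item $V^+(\kappa)$ misses $Z'$;
\item some continuum in $V^+(\kappa)$ meets every member of $\KK$;
\item for all large $n$, the set $h^n\kappa$ meets every member of $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-pair}, $\kappa$ straddles $O^-(W')$. So
$W'\subset L^+(\kappa)$ by Lemma~\ref{lem-spread} for $h^{-1}$. The domain
$V^+(\kappa)$ thus misses $\partial Z'$, and it contains a point of
$Z\subset P\setminus Z'$.

(2) Let $U$ be a small disc with $\kappa$ in its interior. Since $\kappa$
meets $W$, it follows from \eqref{eq-pair} and Lemma~\ref{lem-spread} that
every $\gamma\in\KK$ meets $V^+(U)\subset V^+(\kappa)$. Now $\KK$ is compact
in the Hausdorff topology, and to meet a given open set is an open condition.
So there are finitely many discs in $V^+(\kappa)$ whose union meets every
member of $\KK$. We join these discs by arcs in $V^+(\kappa)$.

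(3) This follows from (1), (2) and Lemma~\ref{lem-uniform}(2).
\end{proof}

\section{Stretching and crossings}\label{sec-crossing}

Lemma~\ref{lem-onesided} concerns the iterates of one small continuum. In
order to find a bounded orbit we need a single iterate which stretches a
whole family of continua, and these need not be small or free.

\begin{prop}\label{prop-stretch}
Let $\Delta$ be a quadrilateral with small sides $\lambda_1$ and $\lambda_2$,
with its top in $Z'$ and with its bottom in $P\setminus Z'$. Let $K\subset P$
and $E\subset P\setminus Z$ be compact, and let $\KK$ be the set of continua
in $K$ which meet both $E$ and $Z$. Then there is an $m_0$ such that, for
every $m\geq m_0$ and every $\gamma\in\KK$, the set $h^m\gamma\cap\Delta$
contains a continuum which meets $\lambda_1$ and $\lambda_2$.
\end{prop}

\begin{proof}
Each $\lambda_i$ straddles $Z'$. By Lemma~\ref{lem-onesided} for $h^{-1}$,
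the domain $V^-(\lambda_i)$ misses $Z$ and contains a continuum $E_i$ which
meets every member of $\KK$. Let $\rho_i\subset V^-(\lambda_i)$ be the ray
given by Lemma~\ref{lem-uniform}(1) for $h^{-1}$, and enlarge $E_i$ within
$V^-(\lambda_i)$ so that it contains the initial point of $\rho_i$. For all
large $m$ we have
\begin{equation}\label{eq-miss}
h^{-m}\lambda_i\cap(Z\cup E_i\cup\rho_i)=\emptyset\qquad(i=1,2).
\end{equation}
Join $E_1$ to $E_2$ by a path $\beta$ in the domain $P\setminus Z$. The
closed set
\[
R=\rho_1\cup E_1\cup\beta\cup E_2\cup\rho_2
\]
misses $Z$.

Choose a Jordan curve $J$ which surrounds $K\cup E_1\cup\beta\cup E_2$ and a
point of $X$, and which meets $\rho_1$ in one point only, where it crosses
$\rho_1$. Since $X$ is an unbounded domain, $J\cap Z$ contains an arc. So the
closure $\sigma$ of the component of $J\setminus Z$ which meets $\rho_1$ is
an arc with two distinct end points in $Z$. Let $\kappa_1$ and $\kappa_2$ be
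disjoint small segments at the two ends of $\sigma$, so short that they miss
$R$. If $\pi$ is a path from a point $a_2\in\kappa_2$ to a point
$a_1\in\kappa_1$, we write $\hat\pi$ for the loop obtained by following $\pi$
with the part of $\sigma$ from $a_1$ to $a_2$.

We claim that there is a sign $\delta=\pm1$ such that, for $i=1,2$ and every
such path $\pi$,
\begin{equation}\label{eq-wind}
\pi\cap(E_i\cup\rho_i)=\emptyset\quad\Longrightarrow\quad
\wind(\hat\pi,\cdot)=\delta\text{ on }E_i.
\end{equation}
Since $Z$ is a connected subset of the open set $P\setminus R$, there is a
path $\tau$ in $P\setminus R$ from $\kappa_2\cap Z$ to $\kappa_1\cap Z$. The
loop $\hat\tau$ misses the connected set $E_1\cup\beta\cup E_2$ and crosses
$\rho_1$ exactly once. So it has the same winding number $\delta=\pm1$ about
$E_1$ and about $E_2$. If $\pi$ misses $E_i\cup\rho_i$, then
$\hat\pi-\hat\tau$ reduces to a cycle in
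$\pi\cup\tau\cup\kappa_1\cup\kappa_2$, and this cycle misses the unbounded
connected set $E_i\cup\rho_i$. Now \eqref{eq-wind} follows from (P3).

Each $\kappa_j$ straddles $Z$. By Lemma~\ref{lem-onesided}(3) and (B1), we
can choose $m_0$ so that for $m\geq m_0$ we have \eqref{eq-miss}, the two
points $h^m(\kappa_j\cap Z)$ lie outside $\Delta$, and each $h^m\kappa_j$
meets every arc in $\Delta$ from the bottom to the top. Fix $m\geq m_0$. By
(P2), $h^m\kappa_j$ contains an arc $\alpha_j\subset\Delta$ from $\lambda_1$
to $\lambda_2$, and we may suppose that $\alpha_j$ meets
$\lambda_1\cup\lambda_2$ only at its ends. The disjoint arcs $\alpha_1$ and
$\alpha_2$ are the top and the bottom of a quadrilateral $Q\subset\Delta$
with sides $b_1\subset\lambda_1$ and $b_2\subset\lambda_2$. The boundary of
$h^{-m}Q$ misses $Z$. Since $Z$ is connected and unbounded, the whole of
$h^{-m}Q$ misses $Z$.

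Let $\gamma\in\KK$, and suppose that $h^m\gamma\cap Q$ contains no continuum
which meets $b_1$ and $b_2$. By (P2) there is a cross-cut $b_0$ of $Q$ from
$\alpha_2$ to $\alpha_1$ which misses $h^m\gamma\cup b_1\cup b_2$. For
$i=0,1,2$ let $\pi_i=h^{-m}b_i$, oriented from $\kappa_2$ to $\kappa_1$.
Choose $e_i\in\gamma\cap E_i$ for $i=1,2$. The loop $\hat\pi_0$ misses the
unbounded connected set $\gamma\cup Z$. So (P3), \eqref{eq-miss} and
\eqref{eq-wind} give
\[
\wind(\hat\pi_1-\hat\pi_0,e_1)=\delta\quad\text{and}\quad
\wind(\hat\pi_0-\hat\pi_2,e_2)=-\delta.
\]
But $\hat\pi_1-\hat\pi_0$ and $\hat\pi_0-\hat\pi_2$ are the boundaries of the
two discs into which $\pi_0$ divides $h^{-m}Q$, and they have the same
orientation. So their winding numbers cannot have opposite signs. This
contradiction completes the proof.
\end{proof}

Let $A$ be the component of $\Int Z$ which contains $X$, let $A'$ be the
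component of $\Int Z'$ which contains $Y$, and put
\[
\Gamma=\partial A\subset W\quad\text{and}\quad\Gamma'=\partial A'\subset W'.
\]
These are the two edges with which we work. We say that a set \emph{crosses}
$Z$ if it meets both $\Int Z$ and $P\setminus Z$, and similarly for $Z'$.

\begin{lemma}\label{lem-quad}
Let $D_1$ and $D_2$ be disjoint Euclidean discs whose interiors meet
$\Gamma'$. There is a quadrilateral $\Delta$ with sides
$\lambda_1\subset D_1$ and $\lambda_2\subset D_2$, with its top in $A'$ and
with its bottom in $P\setminus Z'$. Moreover, $\Gamma'$ contains a continuum
which meets $D_1$ and $D_2$.
\end{lemma}

\begin{proof}
Each $D_i$ meets both of the disjoint domains $A'$ and $P\setminus Z'$. In
each of these domains choose an arc from $D_1$ to $D_2$ which meets
$D_1\cup D_2$ only at its ends. Joining the ends by chords of $D_1$ and
$D_2$, we obtain the boundary of $\Delta$. Every arc from the bottom to the
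top meets $\partial A'$, so the last assertion follows from (P2).
\end{proof}

We now bring in the rest of the group.

\begin{prop}\label{prop-hetero}
Suppose that $h$ belongs to a group $G$ which acts freely on $P$. Then no
translate $c\Gamma'$, with $c\in G$, crosses $Z$.
\end{prop}

\begin{proof}
Suppose that $c\Gamma'$ crosses $Z$. Choose small Euclidean discs $D_1$ and
$D_2$, centred on $\Gamma'$, such that $cD_1\subset Z$ and
$cD_2\subset P\setminus Z$. Let $\Delta$ be given by Lemma~\ref{lem-quad}.
We apply Proposition~\ref{prop-stretch} with $K=c\Delta$ and $E=cD_2$, and
choose $m\geq m_0$ such that $f=ch^m$ is not the identity. For every
$\gamma\in\KK$, the set $f\gamma$ contains a continuum in $c\Delta$ which
meets $cD_1$ and $cD_2$, and this continuum is again a member of $\KK$.

Starting from $\gamma_0=K\in\KK$, choose $\gamma_{j+1}\in\KK$ with
$\gamma_{j+1}\subset f\gamma_j$. The compact sets $f^{-j}\gamma_j$ decrease,
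and so they have a common point. The forward $f$-orbit of this point stays in
$K$. Since $f$ is a Brouwer homeomorphism, this contradicts (B1).
\end{proof}

\begin{thm}\label{thm-dichotomy}
Suppose that $h$ belongs to a group $G$ which acts freely on $P$. Then either
no $G$-translate of $\Gamma$ crosses $Z$, or no $G$-translate of $\Gamma'$
crosses $Z'$.
\end{thm}

\begin{proof}
Suppose that $a\Gamma$ crosses $Z$ and that $b\Gamma'$ crosses $Z'$, where
$a,b\in G$. By Lemma~\ref{lem-quad}, $b\Gamma'$ contains a continuum $\gamma$
which straddles $Z'$, and hence straddles $O^+(W)$. Choose small discs $U_1$
and $U_2$, whose interiors meet $\Gamma\subset W$, such that
$aU_1\subset\Int Z$ and $aU_2\subset P\setminus Z$. By
Lemma~\ref{lem-spread}, $h^{-n}\gamma$ meets both $U_1$ and $U_2$ when $n$ is
large. Then $ah^{-n}b\Gamma'$ crosses $Z$, contrary to
Proposition~\ref{prop-hetero}.
\end{proof}

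\section{Circular orders from non-crossing frontiers}\label{sec-order}

A finite family of disjoint rays has a circular order at infinity. It depends
only on the tails of the rays, and is preserved by orientation-preserving
homeomorphisms. If a line contains tails of $\rho_2$ and $\rho_3$ and is
oriented from the first to the second, then the order of the triple
$(\rho_1,\rho_2,\rho_3)$ is determined by the side of the line on which the
tail of $\rho_1$ lies. This is the principle behind the circles at infinity
in \cite{Mather,Frankel}. Our frontiers may intersect without crossing, so we
order the ends of the system of their complementary domains instead.

\begin{prop}\label{prop-order}
Suppose that $G$ acts freely on $P$. Let $A$ and $B$ be disjoint domains,
each containing a ray, which have the same frontier $\Gamma$. Assume that
each $G$-translate of $\Gamma$ meets at most one component of
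$P\setminus\Gamma$. Then $G$ is circularly orderable.
\end{prop}

\begin{proof}
Let $\HH=\{gA,gB:g\in G\}$. Each $U\in\HH$ has a \emph{partner} $U^*\in\HH$,
by which we mean a member of $\HH$ which is disjoint from $U$ and has the
same frontier. The set $P\setminus U$ is connected: it is the union of
$\overline{U^*}$ and the closures of the remaining components of
$P\setminus\partial U$, and each of these closures meets
$\partial U\subset\overline{U^*}$. By (P1), $\partial U$ is connected too.

We first show that, for $U,V\in\HH$ and any choice of partners,
\begin{equation}\label{eq-nested}
U\subset V,\quad\text{or}\quad V\subset U,\quad\text{or}\quad
U\cap V=\emptyset,\quad\text{or}\quad V^*\subset U.
\end{equation}
If $\partial V$ misses $U$, or if $\partial U$ misses $V$, then one of the
first three alternatives holds by connectedness. Otherwise $\partial U$ meets
$V$, and so it misses $V^*$ by hypothesis. Also $\partial V^*=\partial V$
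meets $U$, and so $V^*$ meets $U$. Hence $V^*\subset U$.

Next let $\CC$ be a maximal chain in $(\HH,\subset)$ and let $V\in\HH$. We
claim that some member of $\CC$ is contained in $V$ or is disjoint from $V$.
If not, then by \eqref{eq-nested} every member of $\CC$ contains $V$ or
$V^*$. Since $\CC$ is a chain, one of $V$ and $V^*$ is contained in all its
members. That set belongs to $\CC$ by maximality, and this is a
contradiction.

It follows that two maximal chains either have a pair of disjoint members, or
are \emph{equivalent} in the sense that every member of each contains a
member of the other. Let $\EE$ be the set of equivalence classes, which we
call \emph{ends}. We say that an end \emph{lies in} $V\in\HH$ if $V$ contains
a member of a chain representing it. Finitely many distinct ends
$\xi_1,\dots,\xi_r$ lie in pairwise disjoint members $U_1,\dots,U_r$ of
$\HH$. We choose rays $\rho_i\subset U_i$, and give the ends the circular
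order of these rays.

To see that this is well defined, it is enough to take $r=3$. Let $\rho_1'$
be another ray in $U_1$, and let $R\subset U_1$ be the union of $\rho_1$,
$\rho_1'$ and a path joining them. Since $P\setminus U_1$ is connected,
$\rho_2$ and $\rho_3$ lie in one component of $P\setminus R$. So there is a
line which misses $R$ and contains tails of $\rho_2$ and $\rho_3$. The rays
$\rho_1$ and $\rho_1'$ lie on the same side of it. Thus the order does not
depend on the choice of the rays. Nor does it depend on the choice of the
$U_i$, because any two choices have a common refinement. We have therefore
defined a $G$-invariant circular order on $\EE$.

Choose an end $\xi$ lying in $A$ and an end $\eta$ lying in $B$. Let $G_1$ be
the stabiliser of $\xi$ in $G$, let $G_2$ be the stabiliser of $\eta$ in
$G_1$, and let $G_3$ be the stabiliser of $A$ in $G_2$. By
Lemma~\ref{lem-prime}, $G_3$ is left orderable. If $g\in G_2$, then $gA$
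meets $A$ and $gB$ meets $B$. So \eqref{eq-nested}, with $U=A$, $V=gA$ and
$V^*=gB$, shows that $A$ and $gA$ are nested. Thus the $G_2$-orbit of $A$ is
linearly ordered by inclusion, and $G_2$ is left orderable by
Lemma~\ref{lem-lex}. The group $G_1$ preserves the linear order on
$\EE\setminus\{\xi\}$ obtained by cutting the circular order at $\xi$, and so
$G_1$ is left orderable by the same lemma. A last application of
Lemma~\ref{lem-lex}, to the action of $G$ on $\EE$, shows that $G$ is
circularly orderable.
\end{proof}

\section{Main results}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemma~\ref{lem-reeb} and Proposition~\ref{prop-pair} provide the sets $Z$ and
$Z'$. By Theorem~\ref{thm-dichotomy} and symmetry, we may assume that no
translate of $\Gamma=\partial A$ crosses $Z$.

The domain $N=P\setminus Z$ contains $Y$, misses $\overline A$ and has
$\Gamma$ in its closure. Let $B$ be the component of $P\setminus\Gamma$ which
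contains $N$. Then $A$ and $B$ are distinct components of $P\setminus\Gamma$,
and both have frontier $\Gamma$. Each contains a half-plane, and hence a ray.

Let $g\in G$. Since $g\Gamma$ does not cross $Z$, it misses one of the
domains $A$ and $N$; call that domain $U$. Then $U$ lies in a single
component of $P\setminus g\Gamma$, and so it misses one of $gA$ and $gB$;
call that domain $V$. The open set $V$ misses $\overline U\supset\Gamma$, and
therefore lies in a single component $T$ of $P\setminus\Gamma$. Hence
$g\Gamma=\partial V\subset T\cup\Gamma$. Now Proposition~\ref{prop-order}
shows that $G$ is circularly orderable. The statement about countable groups
follows from \cite[\S2]{Cal}.
\end{proof}

Our first corollary lists some ways of verifying the hypothesis. Two disjoint
lines bound a strip homeomorphic to $\R\times[0,1]$. We say that a Brouwer
homeomorphism which preserves both lines \emph{moves them in opposite
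directions} if it increases the first coordinate on one and decreases it on
the other.

\begin{cor}\label{cor-criteria}
Suppose that $G$ acts freely on $P$, and that some non-trivial $h\in G$ has
one of the following properties:
\begin{enumerate}
\item $h$ preserves two disjoint lines and moves them in opposite directions;
\item $h$ is the time-one map of a flow and is not conjugate to a
translation;
\item $d_h(x,y)\geq4$ for some $x,y\in P$.
\end{enumerate}
Then $G$ is circularly orderable.
\end{cor}

\begin{proof}
Assume (1), and let $X$ and $Y$ be the half-planes outside the strip. A
translation domain which met both would contain a cross-cut $\alpha$ of the
strip joining the two lines. For every $n\geq1$ the ends of $h^n\alpha$ lie
on opposite sides of $\alpha$ in the strip, and so $h^n\alpha$ meets
$\alpha$. This is impossible in a translation domain. Thus
Theorem~\ref{thm-main} applies.

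Assume (2). The orbits of the flow form a non-trivial foliation of $P$, and
such a foliation has a Reeb component (see \cite[\S1.1]{LR05}). Its two edges
are orbits which $h$ moves in opposite directions, so (1) holds.

Assume (3). By (B2) there are translation domains $O_x$ and $O_y$ containing
lines through $x$ and $y$. An open set which contains a line contains a
half-plane, namely a sufficiently thin neighbourhood of a ray in that line.
Choose half-planes $X\subset O_x$ and $Y\subset O_y$. If a translation domain
met both, we would have $d_h(x,y)\leq3$. So Theorem~\ref{thm-main} applies
again.
\end{proof}

\begin{cor}\label{cor-index}
Let $H$ be a group of orientation-preserving homeomorphisms of $P$ which
fixes $0$ and acts freely on $P\setminus\{0\}$. Suppose that some non-trivial
element of $H$ has fixed-point index different from $1$ at $0$. Then the
group $\widetilde H$ of all lifts of elements of $H$ to the universal cover
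of $P\setminus\{0\}$ is circularly orderable.
\end{cor}

\begin{proof}
The universal cover is a plane on which $\widetilde H$ acts freely. By
\cite{LR10} (see \cite[\S1.4]{LR05}), an element of index different from $1$
has a lift $h$ for which there are points $(x_i)_{i\in\Z}$ with
$d_h(x_i,x_j)=|i-j|$. Apply Corollary~\ref{cor-criteria}(3).
\end{proof}

Read in the other direction, Theorem~\ref{thm-main} and
Corollary~\ref{cor-criteria} restrict every element in a free action of a
group which does not act faithfully on the circle. Such groups include the
subgroups of finite index in $SL(n,\Z)$ for $n\geq3$ \cite{Witte} and the
fundamental group of the Weeks manifold \cite{CD}.

\begin{cor}\label{cor-obstruction}
Suppose that a countable group $G$ acts freely on $P$ and has no faithful
orientation-preserving action on the circle. Let $h\in G$ be non-trivial.
Then any two half-planes meet a common translation domain for $h$, and
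$d_h(x,y)\leq3$ for all distinct $x,y\in P$. If $h$ is the time-one map of a
flow, then $h$ is conjugate to a translation.
\end{cor}

We do not know whether an action as in Corollary~\ref{cor-obstruction}
exists.

\section{Examples}\label{sec-examples}

In our first example both alternatives of Theorem~\ref{thm-dichotomy} hold.
In the second only one of them does.

\begin{example}\label{ex-lattice}
The following construction is classical. A cocompact lattice
$\Lambda\subset SL(2,\R)$ has no non-trivial unipotent elements, and so acts
freely on $\R^2\setminus\{0\}$. The group $\widetilde\Lambda$ of all lifts
acts freely on the universal cover. A hyperbolic element with positive
eigenvalues has a lift $h$ which preserves every lift of its four half-axes
and moves adjacent ones in opposite directions. We may take $\Gamma$ and
$\Gamma'$ to be two adjacent lifts. Their translates are lifts of radial
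half-lines, so no two of them cross.

When $\Lambda$ is the inverse image of the $(2,3,7)$ triangle group,
$\widetilde\Lambda$ is the fundamental group of a Brieskorn homology sphere,
and is perfect. So the groups in Theorem~\ref{thm-main} need not have any
non-trivial abelian quotient.
\end{example}

\begin{example}\label{ex-crossed}
Let $G$ be a torsion-free cocompact Fuchsian group acting on the hyperbolic
plane $\mathbb{H}$, and let $h\in G$ be a primitive element whose axis $\ell$
crosses one of its translates. Use coordinates $(t,s)\in\R\times[0,1)$ on a
collar on one side of $\ell$, where $s$ is the distance from $\ell$ and
$h(t,s)=(t+1,s)$. Let $h$ act on $P_0=\R\times(-\infty,1)$ by the same
formula. Attach $P_0$ to $\mathbb{H}$ by the identification
\[
P_0\ni(t,s)\longmapsto(t+1/s,\,s)\in\mathbb{H}\qquad(0<s<1),
\]
and attach one copy of $P_0$ equivariantly for each coset in
$G/\langle h\rangle$.

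A short rectangle about a point of the new line
$\ell'=\R\times\{0\}\subset P_0$ meets $\mathbb{H}$ only near the attracting
fixed point of $h$, and the stabiliser of that point is $\langle h\rangle$.
It follows that the resulting surface is Hausdorff. It is non-compact and
second countable, and it is simply connected by van Kampen's theorem. So it
is a plane, and $G$ acts freely on it, preserving orientation.

Taking $1/s=n+t-t'$, we see that $h^n$ carries a point close to
$(t,0)\in\ell$ to a point close to $(t',0)\in\ell'$ when $n$ is large. Thus
every pair in $\ell\times\ell'$ is singular, and no translation domain meets
both of the half-planes outside the strip bounded by $\ell$ and $\ell'$. The
edges of this Reeb component are $\ell$ and $\ell'$. Distinct translates of
$\ell'$ are disjoint, whereas $\ell$ is crossed by one of its translates.
\end{example}

\appendix
\section{Two lemmas on orders}\label{appendix}

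We prove here the two facts about orders which were used in
Proposition~\ref{prop-order}. The first is the usual lexicographic
construction.

\begin{lemma}\label{lem-lex}
Suppose that a group $G$ acts on a linearly (respectively, circularly)
ordered set, preserving the order, and that the stabiliser $H$ of some point
is left orderable. Then $G$ is left orderable (respectively, circularly
orderable).
\end{lemma}

\begin{proof}
Identify the orbit of the point with $G/H$. Transport a left order of $H$ to
each coset $gH$ by multiplication by $g$; the result does not depend on the
representative $g$. Replacing each point of the ordered set $G/H$ by the
corresponding linearly ordered coset gives a linear (respectively, circular)
order on $G$ which is invariant under left multiplication.
\end{proof}

The second uses prime ends, as in \cite{Mann}. Let $A\neq P$ be a simply
connected domain. We recall from \cite[\S17]{Milnor} that $A$ together with
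its circle of prime ends is a closed disc, on which every
orientation-preserving homeomorphism of $P$ that preserves $A$ acts,
preserving orientation. A path in $A$ which converges to a point of
$\partial A\cup\{\infty\}$ converges to a prime end, and paths with different
limits converge to different prime ends. The prime ends obtained in this way
from points of $\partial A\subset P$ are dense in the circle; we call them
\emph{finitely accessible}.

\begin{lemma}\label{lem-prime}
Suppose that $G$ acts freely on $P$ and preserves a domain $A$ which contains
a ray. Assume that $P\setminus A$ is connected and unbounded. Then $G$ is
left orderable.
\end{lemma}

\begin{proof}
The domain $A$ is simply connected, and $\partial A$ is connected by (P1). We
claim that all rays in $A$ converge to the same prime end. If two rays
converged to different prime ends, then they would have disjoint tails, and
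these could be joined in $A$ to form a line $\ell$. The connected set
$\partial A$ lies on one side of $\ell$, so the half-plane $D$ on the other
side is a component of $A\setminus\ell$. Thus $D$ is bordered by a
non-degenerate arc of prime ends. The interior of this arc contains a
finitely accessible prime end, and so $\overline D=D\cup\ell$ meets
$\partial A$. This is absurd, and the claim follows.

Hence $G$ fixes a prime end, and preserves a linear order on the remaining
ones. An element of $G$ which fixes a finitely accessible prime end fixes the
corresponding point of $\partial A$, and is therefore the identity. Now apply
Lemma~\ref{lem-lex}.
\end{proof}

\end{document}
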